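\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\Ubar}{\overline{\mathcal U}}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\T}{\mathcal T}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\mathrm e}
\newcommand{\md}{\mathrm d}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A short proof of sharp stability for finite difference\\ schemes with boundary conditions}
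\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulombel and Faye proved that a class of dissipative approximations of the incoming transport equation remain $\ell^2$ stable when the Lopatinskii determinant has simple zeroes on the unit circle, away from $1$. We give a short and elementary proof of their theorem, with no Green's function estimate. After finitely many eigenvectors are subtracted from the initial datum, the boundary trace of the solution decays exponentially in time, and a one-line energy inequality concludes. The argument does not use Thom\'ee's diffusivity condition, so it also covers the Lax--Wendroff scheme.
\end{abstract}
\bigskip

We write $\D$ for the open unit disk, $\Sone$ for the unit circle, $\U:=\{|z|>1\}$ and $\Ubar:=\{|z|\ge1\}$. The Hermitian norm of a vector $X$ is $|X|$, and circles are oriented counterclockwise. The letter $C$ stands for constants that may change from line to line. They depend on the numerical scheme, but never on the time index $n$ or on the initial datum.

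\section{Introduction}

A finite difference scheme on a half-line is called stable when the powers of its evolution operator are bounded on $\ell^2$. Since the works of Kreiss \cite{Kre}, Osher \cite{Osh} and Gustafsson, Kreiss and Sundstr\"om \cite{GKS}, the usual sufficient condition has been the Uniform Kreiss--Lopatinskii Condition. It gives an estimate of the boundary trace of the solution, from which stability follows by energy arguments, see Wu \cite{Wu}, Coulombel and Gloria \cite{CG}, and Coulombel \cite{Cou}.

Trefethen \cite{Tre} and Kreiss and Wu \cite{KW} suggested that a weaker condition should be enough. Coulombel and Faye \cite{CF} confirmed this in the case where the uniform condition fails through simple isolated eigenvalues of modulus one. The trace is then no longer square summable in time, and their proof leaves energy methods aside. It bounds the spatial Green's function pointwise in three spectral regimes, and deduces generalized Gaussian bounds for the temporal Green's function by means of contours adapted to each region of space-time. Coeuret \cite{Coe} has carried this method over to an outgoing problem with an embedded eigenvalue. We are not aware of another proof of the theorem of \cite{CF}.

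The observation made here is that the energy method does apply, because the trace estimate fails only in finitely many directions. The Laplace transform of the trace is a function with values in a finite dimensional space, and it is meromorphic outside a disk of radius less than one. Integrating on one fixed circle shows that the trace is that of a sum of eigenmodes, up to an exponentially small error. Besides linear algebra, we use only Plancherel's theorem, Rouch\'e's theorem and the residue theorem. We do not recover the Gaussian bounds of \cite{CF}, which carry more information than stability.

The ingredients have the following origins. Comparing with the scheme on the whole line to estimate the trace, and deducing stability from that estimate, is the strategy of \cite{Cou} under the uniform condition. The spectral splitting goes back to \cite{Kre}. Continuation through $z=1$ and the extraction of eigenmodes as residues are used in \cite{CF}. Exponential weights that turn transport into decay are classical in the study of traveling waves, see Sattinger \cite{Sat}. No result from these papers is assumed in the proof.

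\subsection{The framework}

The setting is that of \cite{CF}. The equation $\partial_tu+a\,\partial_xu=0$, with $a>0$, is discretized on $\{x>0\}$ with a fixed ratio $\lambda=\Delta t/\Delta x>0$. Given integers $r,p\ge1$ and $p_b\le p$, and real coefficients $a_\ell$, $b_{\ell,\nu}$, the scheme is
\begin{align}
u_j^{n+1}&=\sum_{\ell=-r}^pa_\ell\,u_{j+\ell}^n\,,&&j\ge1\,,\label{interior}\\
u_\nu^{n}&=\sum_{\ell=1}^{p_b}b_{\ell,\nu}\,u_\ell^{n}\,,&&\nu=1-r,\dots,0\,.\label{boundary}
\end{align}
We define the convolution operator $\Lc$ on $\Z$, its symbol $F$, and the \emph{trace} $\gamma w$ of a sequence $w$ by
\[
(\Lc w)_j:=\sum_{\ell=-r}^pa_\ell\,w_{j+\ell}\,,\qquad
F(\kappa):=\sum_{\ell=-r}^pa_\ell\,\kappa^\ell\,,\qquad
\gamma w:=(w_p,\dots,w_{1-r})^T\in\C^{p+r}\,.
\]
Let $\B$ be the $r\times(p+r)$ matrix such that $\B\gamma w$ has the entries $w_\nu-\sum_\ell b_{\ell,\nu}w_\ell$, $\nu=0,\dots,1-r$. The scheme acts on the Hilbert space
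\[
\Hc:=\big\{(w_j)_{j\ge1-r}\in\ell^2\ :\ \B\gamma w=0\big\}\,,\qquad
\|w\|_{\Hc}^2:=\sum_{j\ge1}|w_j|^2\,.
\]
Elements of $\Hc$ are extended by zero for $j\le-r$. For $w\in\Hc$, let $\T w$ be the unique element of $\Hc$ such that $(\T w)_j=(\Lc w)_j$ for all $j\ge1$. The operator $\T$ is bounded, and the solution of \eqref{interior}--\eqref{boundary} with datum $f\in\Hc$ is $u^n=\T^nf$.

\subsection{Assumptions and main result}

The first assumption is that the interior scheme is consistent and dissipative.

\begin{assumption}\label{hyp1}
We have $a_{-r}\,a_p\neq0$, $F(1)=1$, $F'(1)=-\lambda a<0$, and $|F(\kappa)|<1$ for all $\kappa\in\Sone\setminus\{1\}$.
\end{assumption}

The first assumption of \cite{CF} also contains Thom\'ee's condition: for some $\beta>0$ and some integer $\mu\ge1$,
\begin{equation}\label{thomee}
F(\e^{\ii\theta})=\exp\big(-\ii\lambda a\theta-\beta\theta^{2\mu}+O(\theta^{2\mu+1})\big)\quad\text{as }\theta\to0\,.
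\end{equation}
We do not require it. Two lemmas, both proved in Appendix~\ref{app}, prepare the second assumption. The first one is where the sign of $a$ matters.

\begin{lemma}\label{lem:R}
Under Assumption~\ref{hyp1}, there is $R>1$ such that $|F(\kappa)|<1$ for $1<|\kappa|\le R$.
\end{lemma}

We fix such an $R$ and set
\[
\rho:=\max_{|\kappa|=R}|F(\kappa)|<1\,.
\]
For $z\in\C$, consider the recurrence
\begin{equation}\label{rec}
\forall\,j\ge1\,,\qquad(\Lc w)_j=z\,w_j\,.
\end{equation}
In terms of $W_j:=(w_{j+p-1},\dots,w_{j-r})^T$, it reads $W_{j+1}=\M(z)W_j$ with $W_1=\gamma w$, where
\[
\M(z):=\begin{pmatrix}
m_{p-1}&\cdots&m_{1-r}&m_{-r}\\
1&&&0\\
&\ddots&&\vdots\\
&&1&0
\end{pmatrix},\qquad m_\ell:=\frac{\delta_{\ell,0}\,z-a_\ell}{a_p}\,.
\]
For $|z|>\rho$, we let $\E^s(z)$ be the sum of the generalized eigenspaces of $\M(z)$ for its eigenvalues in the disk $\{|\kappa|<R\}$.

\begin{lemma}[Spectral splitting]\label{lem:split}
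Under Assumption~\ref{hyp1}, the space $\E^s(z)$ has dimension $r$ and admits a holomorphic basis near every point of $\{|z|>\rho\}$. If $z\in\Ubar$, the eigenvalues of $\M(z)$ in $\{|\kappa|<R\}$ all lie in $\D$, with the sole exception of the simple eigenvalue $1$ of $\M(1)$.
\end{lemma}

Thus $\E^s(z)$ is the usual stable subspace of $\M(z)$ for $z$ in $\Ubar\setminus\{1\}$ and, by continuity of the eigenvalues, in a neighborhood of that set. The space $\E^s(1)$ is the sum of the stable subspace of $\M(1)$ and the line spanned by $(1,\dots,1)^T$. These are the spaces denoted $\E^s(z)$ in \cite{CF}.

If the columns of the $(p+r)\times r$ matrix $E(z)$ form a local holomorphic basis of $\E^s(z)$, the \emph{Lopatinskii determinant} is
\[
\Delta(z):=\det\big(\B E(z)\big)\,.
\]
A change of basis multiplies $\Delta$ by a nonvanishing holomorphic function, and $\Delta(z)\ne0$ means that $\C^{p+r}=\Ker\B\oplus\E^s(z)$. The following is therefore exactly the second assumption of \cite{CF}.

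\begin{assumption}\label{hyp2}
The function $\Delta$ does not vanish on $\U\cup\{1\}$. It has finitely many zeroes $z_1,\dots,z_K$ on $\Sone\setminus\{1\}$, and they are simple.
\end{assumption}

\begin{theorem}\label{thm}
If Assumptions~\ref{hyp1} and~\ref{hyp2} hold, then $\sup_{n\in\N}\|\T^n\|_{\Hc\to\Hc}<+\infty$.
\end{theorem}

This is \cite[Theorem~1]{CF} without the hypothesis \eqref{thomee}. Section~\ref{sec:spectral} computes the Laplace transform of the trace. Section~\ref{sec:proof} inverts it and proves the theorem. Section~\ref{sec:example} treats a scheme for which \eqref{thomee} fails.

\section{Spectral analysis}\label{sec:spectral}

Assumptions~\ref{hyp1} and~\ref{hyp2} are in force in this section and the next.

\subsection{Two elementary facts}

For $s>0$, set $N_s(w):=\big(\sum_{j\in\Z}s^{-2j}|w_j|^2\big)^{1/2}$. The substitution $w_j=s^jy_j$ turns $\Lc$ into the convolution with coefficients $a_\ell s^\ell$, whose Fourier multiplier is $F(s\,\e^{\ii\theta})$. Plancherel's theorem, used with $s=1$ and with $s=R$, gives the first fact:
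\begin{equation}\label{plancherel}
\|\Lc w\|_{\ell^2(\Z)}\le\|w\|_{\ell^2(\Z)}\,,\qquad N_R(\Lc w)\le\rho\,N_R(w)\,.
\end{equation}
Since $R>1$, and since an element of $\Hc$ vanishes for $j\le-r$ and satisfies the boundary conditions, we also have
\begin{equation}\label{embedding}
\forall\,f\in\Hc\,,\qquad N_R(f)\le C\,\sup_{j\ge1}|f_j|\le C\,\|f\|_{\Hc}\,.
\end{equation}

Next, each vector of $\C^{p+r}$ is the trace of a unique solution $(w_j)_{j\ge1-r}$ of \eqref{rec}, given by $W_j=\M(z)^{j-1}\gamma w$. This sequence tends to zero if and only if $\gamma w$ belongs to the stable subspace of $\M(z)$, and it then decays exponentially. Lemma~\ref{lem:split} gives the second fact: for $z\in\Ubar\setminus\{1\}$ and $w$ solving \eqref{rec},
\begin{equation}\label{decay}
w\in\ell^2\quad\Longleftrightarrow\quad\gamma w\in\E^s(z)\,.
\end{equation}

\subsection{The Laplace transform of the trace}

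Whenever $|z|>\rho$ and $\Delta(z)\ne0$, we let $P(z)$ be the projector of $\C^{p+r}$ onto $\Ker\B$ along $\E^s(z)$.

\begin{lemma}[The boundary projector]\label{lem:P}
The function $P$ is meromorphic on $\{|z|>\rho\}$. There is $\sigma\in(\rho,1)$ such that its only possible poles in $\{|z|\ge\sigma\}$ are $z_1,\dots,z_K$. They are at most simple, and the residue $P_k$ of $P$ at $z_k$ takes its values in $\Ker\B\cap\E^s(z_k)$.
\end{lemma}

\begin{proof}
The set $\{|z|>\rho\}$ is connected and $\Delta$ does not vanish on $\U$, so the zeroes of $\Delta$ are isolated. Only finitely many of them lie in the compact annulus $(1+\rho)/2\le|z|\le1$. For $\sigma<1$ close enough to $1$, the only zeroes in $\{|z|\ge\sigma\}$ are thus $z_1,\dots,z_K$. In a local basis, Cramer's rule gives
\[
P=I-E\,(\B E)^{-1}\B=I-\frac1\Delta\,E\,\operatorname{adj}(\B E)\,\B\,,
\]
where $\operatorname{adj}$ is the adjugate matrix. Hence $P$ is meromorphic, its pole at the simple zero $z_k$ is at most simple, and the range of $P_k$ is contained in the range $\E^s(z_k)$ of $E(z_k)$. Taking the residue in the identity $\B P(z)=0$ yields $\B P_k=0$.
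\end{proof}

The next lemma says that, after a Laplace transform in time, the trace on the half-line is the projection by $P$ of the trace on the whole line.

\begin{lemma}[The trace formula]\label{lem:trace}
Let $f\in\Hc$. The series $V(z):=\sum_{n\ge0}z^{-n-1}\,\gamma\Lc^nf$ defines a holomorphic function on $\{|z|>\rho\}$, with $|V(z)|\le C\,N_R(f)$ for $|z|\ge\sigma$. Moreover,
\begin{equation}\label{formula}
\sum_{n\ge0}z^{-n-1}\,\gamma\T^nf=P(z)\,V(z)\qquad\text{for }|z|>\max(1,\|\T\|)\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{plancherel}, we have $|\gamma\Lc^nf|\le R^pN_R(\Lc^nf)\le R^p\rho^nN_R(f)$, which proves the claims on $V$.

For $|z|>\max(1,\|\T\|)$, let $w:=(zI-\T)^{-1}f\in\Hc$ and $v:=(zI-\Lc)^{-1}f\in\ell^2(\Z)$. Both are given by Neumann series, so $\gamma w$ is the left hand side of \eqref{formula} and $\gamma v=V(z)$. For $j\ge1$, we have
\[
z\,w_j-(\Lc w)_j=f_j=z\,v_j-(\Lc v)_j\,.
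\]
Thus $(v_j-w_j)_{j\ge1-r}$ is an $\ell^2$ solution of \eqref{rec}, and $\gamma v-\gamma w\in\E^s(z)$ by \eqref{decay}. Since $\gamma w\in\Ker\B$, this means that $\gamma w=P(z)\,\gamma v$.
\end{proof}

\section{Decay of the trace and proof of Theorem~\ref{thm}}\label{sec:proof}

\subsection{Removing the eigenmodes}

\begin{proposition}\label{prop}
Every $f\in\Hc$ can be written $f=g+\varphi_1+\dots+\varphi_K$ with $g,\varphi_k\in\Hc$ and
\[
\T\varphi_k=z_k\,\varphi_k\,,\qquad\|\varphi_k\|_{\Hc}\le C\,N_R(f)\,,\qquad
|\gamma\T^ng|\le C\,\sigma^n\,N_R(f)\quad\text{for all }n\in\N\,.
\]
\end{proposition}

\begin{proof}
Take $A>\max(1,\|\T\|)$. We extract the coefficients of the series \eqref{formula}, and apply the residue theorem on the annulus $\sigma\le|z|\le A$:
\begin{equation}\label{residues}
\begin{aligned}
\gamma\T^nf&=\frac1{2\pi\ii}\int_{|z|=A}z^nP(z)V(z)\,\md z\\
&=\sum_{k=1}^Kz_k^n\,P_kV(z_k)+\frac1{2\pi\ii}\int_{|z|=\sigma}z^nP(z)V(z)\,\md z\,.
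\end{aligned}
\end{equation}
By Lemmas~\ref{lem:P} and~\ref{lem:trace}, the last term has norm at most $C\sigma^nN_R(f)$.

Let $\varphi_k$ be the solution of \eqref{rec} with $z=z_k$ and with trace $P_kV(z_k)$. This trace lies in $\Ker\B\cap\E^s(z_k)$ and $z_k\ne1$, so \eqref{decay} shows that $\varphi_k\in\Hc$. Then \eqref{rec} reads $\T\varphi_k=z_k\varphi_k$. The solution depends linearly on its trace in the finite dimensional space $\E^s(z_k)$, whence $\|\varphi_k\|_{\Hc}\le C\,|P_kV(z_k)|\le C\,N_R(f)$.

Set $g:=f-\sum_k\varphi_k$. Since $\gamma\T^n\varphi_k=z_k^n\,P_kV(z_k)$, the vector $\gamma\T^ng$ is exactly the last term of \eqref{residues}.
\end{proof}

\subsection{Proof of the main result}

For every $w\in\Hc$, the first inequality in \eqref{plancherel} gives the energy inequality
\[
\|\T w\|_{\Hc}^2\le\|\Lc w\|_{\ell^2(\Z)}^2\le\|w\|_{\ell^2(\Z)}^2\le\|w\|_{\Hc}^2+|\gamma w|^2\,.
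\]
Decompose $f\in\Hc$ as in Proposition~\ref{prop}. By \eqref{embedding}, the norms of the $\varphi_k$, and therefore that of $g$, are at most $C\|f\|_{\Hc}$. Applying the energy inequality to $g,\T g,\dots,\T^{n-1}g$, we obtain
\[
\|\T^ng\|_{\Hc}^2\le\|g\|_{\Hc}^2+\sum_{m=0}^{n-1}|\gamma\T^mg|^2
\le C\,\Big(1+\sum_{m\ge0}\sigma^{2m}\Big)\,\|f\|_{\Hc}^2\le C\,\|f\|_{\Hc}^2\,.
\]
As $|z_k|=1$, we conclude that
\[
\|\T^nf\|_{\Hc}\le\|\T^ng\|_{\Hc}+\sum_{k=1}^K\|\varphi_k\|_{\Hc}\le C\,\|f\|_{\Hc}\,.
\]
Theorem~\ref{thm} is proved.\qed

\begin{remark}
As noted in \cite{Coe}, the Gaussian bounds of \cite{CF} also give stability in $\ell^q$ for $1\le q\le\infty$. This too follows from Proposition~\ref{prop}, as soon as the powers of $\Lc$ are bounded on $\ell^q(\Z)$. By Thom\'ee's theorem \cite{Tho}, they are bounded for every $q$ when Assumption~\ref{hyp1} and \eqref{thomee} hold.

Indeed, let $f\in\Hc$ be finitely supported. The sequence $h^m:=\T^{m+1}g-\Lc\T^mg$ is supported in $\{1-r-p,\dots,0\}$, and its entries are fixed linear combinations of those of $\gamma\T^mg$ and $\gamma\T^{m+1}g$. By \eqref{embedding}, $\|h^m\|_{\ell^q}\le C\sigma^m\|f\|_{\ell^q}$. Each $\varphi_k$ lies in a fixed finite dimensional space of exponentially decaying sequences, so $\|\varphi_k\|_{\ell^q}\le C\|f\|_{\ell^q}$. Duhamel's formula
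\[
\T^nf=\sum_{k=1}^Kz_k^n\,\varphi_k+\Lc^ng+\sum_{m=0}^{n-1}\Lc^{n-1-m}h^m
\]
then gives $\|\T^nf\|_{\ell^q}\le C\|f\|_{\ell^q}$. Because the stencil is finite, this bound extends by truncation to all $\ell^q$ data that satisfy the boundary conditions.
\end{remark}

\section{An illustrative example}\label{sec:example}

The Lax--Wendroff scheme with $\alpha:=\lambda a\in(0,1)$ has $r=p=1$ and
\[
a_{-1}=\frac{\alpha^2+\alpha}2\,,\qquad a_0=1-\alpha^2\,,\qquad a_1=\frac{\alpha^2-\alpha}2\,.
\]
One finds $F(1)=1$, $F'(1)=-\alpha$, and
\[
|F(\e^{\ii\theta})|^2=1-\alpha^2(1-\alpha^2)(1-\cos\theta)^2\,,\qquad
\log F(\e^{\ii\theta})=-\ii\alpha\theta+\ii\,\frac{\alpha(1-\alpha^2)}6\,\theta^3+O(\theta^4)\,.
\]
Assumption~\ref{hyp1} holds. Condition \eqref{thomee} fails for every $\mu$, because the expansion has a cubic term and no quadratic term.

Take $\alpha=5/7$ and the boundary condition $u_0^n=-\frac52\,u_1^n$. Then $F(\kappa)=(30\,\kappa^{-1}+24-5\,\kappa)/49$ and $F(-2/5)=-1$. For $|z|>\rho$, let $\kappa(z)$ be the unique solution of $F(\kappa)=z$ in $\{|\kappa|<R\}$. It is a simple root, hence holomorphic in $z$. The vector $(\kappa(z),1)^T$ spans $\E^s(z)$, so
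\[
\Delta(z)=1+\tfrac52\,\kappa(z)\,.
\]
This function vanishes exactly at $z=F(-2/5)=-1$, and the zero is simple because $F'(\kappa(z))\,\kappa'(z)=1$. Assumption~\ref{hyp2} is satisfied. By Theorem~\ref{thm} the scheme is stable, although it carries the undamped surface wave $u_j^n=(-1)^n(-2/5)^j$.

\appendix

\section{Proofs of intermediate results}\label{app}

\subsection{Proof of Lemma~\ref{lem:R}}

The function $h(s,\theta):=|F(s\,\e^{\ii\theta})|^2$ is smooth for $s>0$, and $\partial_sh(1,0)=2F(1)F'(1)<0$. Choose $\delta\in(0,\pi)$ such that $\partial_sh<0$ on $[1,1+\delta]\times[-\delta,\delta]$. Then $h(s,\theta)<h(1,\theta)\le1$ for $1<s\le1+\delta$ and $|\theta|\le\delta$. On the compact set $\delta\le|\theta|\le\pi$ we have $h(1,\theta)<1$, so by uniform continuity $h(s,\cdot)<1$ on this set for all $s$ close enough to $1$. Any $R>1$ sufficiently close to $1$ is therefore suitable.\qed

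\subsection{Proof of Lemma~\ref{lem:split}}

The characteristic polynomial of the companion matrix $\M(z)$ is
\[
\det\big(\kappa I-\M(z)\big)=a_p^{-1}\big(\kappa^rF(\kappa)-z\,\kappa^r\big)\,.
\]
For $|z|>\rho$ and $|\kappa|=R$, we have $|\kappa^rF(\kappa)|<|z\,\kappa^r|$. By Rouch\'e's theorem, $\M(z)$ has no eigenvalue on this circle and exactly $r$ inside it, counted with multiplicity. The spectral projector onto $\E^s(z)$,
\[
\Pi(z):=\frac1{2\pi\ii}\int_{|\kappa|=R}\big(\kappa I-\M(z)\big)^{-1}\,\md\kappa\,,
\]
thus has rank $r$ and is holomorphic on $\{|z|>\rho\}$. Applying $\Pi(z)$ to a basis of $\E^s(z_0)$ gives a holomorphic basis of $\E^s(z)$ for $z$ near $z_0$.

Finally, let $|z|\ge1$ and let $\kappa$ be an eigenvalue of $\M(z)$ with $1\le|\kappa|<R$. Then $|F(\kappa)|=|z|\ge1$, so Lemma~\ref{lem:R} and Assumption~\ref{hyp1} force $\kappa=1$ and $z=F(1)=1$. This eigenvalue is simple because $F'(1)\neq0$.\qed

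\end{document}
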